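# A short proof of the weighted invariant trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Wong's weighted invariant trace formula for all the groups and test functions in his statement, after two necessary corrections to its indexing. The basic function may be replaced by any integrable spherical function. The proof starts from Arthur's formula for compact support, establishes one inequality, and passes to the limit.

## 1. Introduction

Arthur proved the invariant trace formula for compactly supported functions [A2, A6]. Finis, Lapid and Müller extended the *noninvariant* formula to functions whose derivatives are all integrable [FLM, FL2]. Twisted analogues are in [MüW, Wak].

Wong [W, Theorem 1] stated an invariant formula for $f\times b$, where $f$ is such a function at finitely many places and $b$ is the basic function of an $L$-function. It underlies the programme of [W2]. His is the only proof I know. It repeats, without compact support, Arthur's construction of the unipotent distributions, the induction over unipotent orbits, and the semisimple descent.

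The proof below needs none of these steps. Three things are new.

1. The weighted geometric coefficients come from a dual basis argument of a few lines (Lemma 1).
2. One local estimate (Proposition 3) transfers all convergence from the noninvariant formula to the invariant one. Such an estimate is needed even to define Wong's linear form. In [W] it is referred to a lemma about Harish-Chandra's Schwartz space, which does not give integrability. We prove it.
3. The only property of $b$ used is that it is spherical and integrable.

The theorem cannot hold exactly as printed in [W]. Section 2 gives a counterexample and the corrections.

## 2. Statement

We use Arthur's notation [A6]. Let $G$ be a connected reductive group over a number field $F$. For a $K$-group, add the formulas for its components. Let $Z$ be a central induced torus with unitary automorphic character $\zeta$. Let $V$ be a finite set containing the archimedean and ramified places.

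All functions are $\zeta^{-1}$-equivariant. Supports, integrals and conjugacy classes are taken modulo $Z$, and $\mathfrak a_M$ means $\mathfrak a_{M/Z}$. Results quoted for $Z=1$ pass to this setting by averaging over $Z$, as in [A6, §§1–3]. Put $w^L_M=|W_0^M|/|W_0^L|$ and $w_M=w_M^G$.

**Functions.** Write $\|\cdot\|$ for the $L^1$-norm. The space $\mathcal C^\circ$ consists of the smooth functions $f$ on $G_V$ that are right invariant under some compact open subgroup $K_0$ at the finite places (the *level*) and satisfy
$$\|f\|_k=\sum_{\deg D\le k}\|f*D\|<\infty\quad\text{for all }k.$$
Here $D$ runs over a basis of the enveloping algebra. A bound $\ll\|f\|_k$ is asserted for some $k$. Both $k$ and the constant may depend on the level.

Let $\mathcal B$ be the space of integrable bi-$K^V$-invariant functions $h$ on $G(\mathbb A^V)$. Write $h_M$ for the constant term, and $h_M^Y$ for its restriction to $H_M=Y$. Only countably many $Y$ occur. Compactly supported functions are dense in $\mathcal B$, and in $\mathcal C^\circ$ at each level.

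**Distributions.** Let $f$ and $h$ have compact support. For unitary $\pi$ and $X\in\mathfrak a_M$, put
$$J_M(\pi,X,f)=\int_{i\mathfrak a_M^*}J_M(\pi_\eta,f)e^{-\eta(X)}\,d\eta .$$
Let $\xi$ be an orbital integral $\gamma$ or a pair $(\pi,X)$. Arthur's local distributions and Wong's global one are defined by
$$I_M(\xi,f)=J_M(\xi,f)-\sum_{M\subset L\ne G}I^L_M(\xi,\phi_L(f)),\tag{1}$$
$$I(f,h)=J(f\times h)-\sum_{L\neq G}w_L\,I^L(\phi_L(f),h_L).\tag{2}$$

**Index sets.** Let $\Gamma(M)$ be a basis of the orbital integrals on $M_V$ whose semisimple part is conjugate to an element of $M(F)$. For a geometric semisimple class $t$ of $G/Z$, let $\Gamma_t(M)$ be the subset for which this element lies over $t$. It is finite.

Let $\Pi(M)$ be the set of triples $(R,\dot\pi,\nu)$, where $R\subset M$ is a Levi subgroup, $\dot\pi\in\Pi_{\rm disc}(R)$ is unramified outside $V$, and $\nu\in i(\mathfrak a_R^M)^*$. Its measure is $w_R^M\,d\nu$. Write $\pi\otimes c$ for the representation of $M_V\times M(\mathbb A^V)$ induced from $\dot\pi_\nu$, and denote the triple also by $\pi$. Put
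$$a^M(\pi)=a^R_{\rm disc}(\dot\pi)\,r_R^M(c),\qquad a^M(\pi,X,h)=a^M(\pi)\operatorname{tr}c(h_M^{-X}).$$

**Theorem.** *The forms $I_M(\xi,\cdot)$ extend continuously to $\mathcal C^\circ$, and every term of (2) extends continuously to $\mathcal C^\circ\times\mathcal B$. There are continuous linear forms $h\mapsto a^M(\gamma,h)$ on $\mathcal B$, depending only on $M$, $\gamma$ and $h_M$, such that for all $f\in\mathcal C^\circ$ and $h\in\mathcal B$,*
$$\begin{aligned}I(f,h)&=\sum_t\Big(\sum_Mw_M\sum_{\gamma\in\Gamma_t(M)}a^M(\gamma,h)\,I_M(\gamma,f)\Big)\\&=\sum_Mw_M\int_{\Pi(M)}\sum_Xa^M(\pi,X,h)\,I_M(\pi,X,f)\,d\pi .\end{aligned}\tag{3}$$
*Let $\Sigma(f,h)$ be the sum of the two expansions with each bracket and each spectral term replaced by its absolute value. Then $\Sigma(f,h)\ll\|f\|_k\|h\|$.*

### Relation to Wong's statement

Let $r$ be a representation of ${}^LG$ unramified outside $V$. Its basic function $b=\prod_{v\notin V}b_v$ lies in $\mathcal B$ for large $\operatorname{Re}s$; compare [FL2, §1].

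Indeed, the Hecke function $e_{v,j}$ with Satake transform $\operatorname{tr}\wedge^jr$ has support of volume $q_v^{O(1)}$. By Plancherel and Cauchy–Schwarz, $\|e_{v,j}\|\le q_v^A$ with $A$ independent of $v$. Since $b_v$ is the convolution inverse of $\sum_j(-q_v^{-s})^je_{v,j}$, its distance from the unit is $O(q_v^{A-\operatorname{Re}s})$.

Taking $h=b$ gives [W, Theorem 1], with $I^r_s(f)=I(f,b)$. Taking $h$ to be the unit gives [W, Theorem 2]. The two corrections are as follows.

*The geometric index set.* In [W] the sum is over classes that are bounded outside $V$. This fails for every choice of coefficients. Let $G$ be the norm-one torus of $\mathbb Q(i)/\mathbb Q$, let $Z=1$, and let $r$ be induced from the identity character of $\widehat G=\mathbb C^\times$. Then $b_p(x)=p^{-s|\operatorname{ord}x|}(1-p^{-2s})^{-1}$ at split primes, and $b_p=(1-p^{-2s})^{-1}$ at inert primes. So $b>0$ for real $s>1$, and
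$$I(f,b)=\mathrm{vol}\cdot\sum_{\gamma\in G(\mathbb Q)}b(\gamma)f(\gamma).$$
The points bounded outside $V$ form a proper subset of $G(\mathbb Q)$ that is closed in $G_V$. Take $f\ge0$ vanishing on this subset and positive at another rational point. Then $I(f,b)>0$, but the printed geometric side is zero. So boundedness must be dropped.

*The variable $X$.* By definition,
$$\sum_Xa^M(\pi,X,b)\,e^{-\eta(X)}=a^R_{\rm disc}(\dot\pi)\,r_R^M(c)\,L^V(s,c_\eta,r).$$
After collecting triples with the same $V$-component, this is Wong's coefficient $a^M_{r,s}(\pi_\eta)$. In [W] it is treated as independent of $\eta\in i\mathfrak a_M^*$, which it is not. The sum over $X$ in (3) is the Parseval form of the integral over $\eta$. For $M=G$ it gives exactly $\int a^G_{r,s}(\pi_\eta)\operatorname{tr}\pi_\eta(f)\,d\eta$.

There are also two points of interpretation. First, like [W, Remark 3.3], we do not claim termwise absolute convergence of the geometric side. It is summed class by class. Second, [W] takes $f$ on $\ker H_G$. If $\mathfrak a_G\ne0$, one must then extend $f$ to $G_V$, or restrict $b$ to $\ker H_G$, to define $f\times b$. The theorem covers both choices.

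## 3. Quoted results

None of these results concerns the invariant formula without compact support.

A *local Levi subgroup* is a product $\mathsf M=\prod_{v\in V}M_v(F_v)$ of semistandard Levi subgroups, with $\mathfrak a_{\mathsf M}=\bigoplus_v\mathfrak a_{M_v}$. Let $\mathcal I(\mathsf M)$ be the space of normalized orbital integrals of functions in $C_c^\infty(\mathsf M)$. Its elements are also viewed as functions of tempered representations. Write $\|\pi\|$ for the norm of the infinitesimal character.

**(A) Fine expansions for compact support.** Let $\mathfrak o\subset G(F)$ be a class of elements with conjugate semisimple parts. For $S$ large, [A1, Theorem 8.1] gives the finite sum
$$J_{\mathfrak o}(\dot f)=\sum_Rw_R\sum_{\delta\in(R(F)\cap\mathfrak o)_{R,S}}a^R(S,\delta)J_R(\delta,\dot f_S).$$
When $Z\ne1$, classes are counted modulo $Z(F)$, with the inverse order of the stabilizer as weight.

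For $K$-finite $\dot f$, as an iterated sum,
$$J(\dot f)=\sum_Rw_R\sum_{\dot\pi}a^R_{\rm disc}(\dot\pi)\int_{i\mathfrak a_R^*}\operatorname{tr}\big(\mathcal J_R(\dot\pi_\lambda)\operatorname{Ind}(\dot\pi_\lambda,\dot f)\big)d\lambda .$$
On $K^V$-fixed vectors, $\mathcal J_R=\sum_{M\supset R}r_R^M\mathcal M_M$ [A6, proof of Proposition 3.3]. Here $\mathcal M_M$ is the operator defining $J_M(\pi,f)$. It and $r_R^M$ come from the families
$$\mathcal M_Q(\Lambda)=\frac{\mu_{Q|P}(\pi_{\Lambda/2})}{\mu_{Q|P}(\pi)}J_{Q|P}(\pi)^{-1}J_{Q|P}(\pi_\Lambda),\qquad r_Q(\Lambda)=\frac{r_{Q|\bar Q}(c_{\Lambda/2})}{r_{Q|\bar Q}(c)}.$$

**(B) Coarse continuity** [FL2, §§5, 7]. The sum $\sum_{\mathfrak o}|J_{\mathfrak o}(\dot f)|$ is bounded by an $L^1$-Sobolev norm of $\dot f$ on $\ker H_G$. Sobolev's inequality along $\mathfrak a_G$ therefore gives
$$\sum_{\mathfrak o}|J_{\mathfrak o}(f\times h)|\ll\|f\|_k\|h\|.$$

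**(C) Intertwining operators.** Let $\pi$ be an irreducible unitary representation of a Levi subgroup. Let $E(\pi,\tau)$ be the $K_0$-fixed part of $K_\infty$-type $\tau$ in the induced space. For a suitable base point $\pi$, the Laplacian $\Delta=1-\Omega+2\Omega_K$ acts on it in $\operatorname{Ind}(\pi_\lambda)$ by $m+\|\lambda\|^2$, where $m=m(\pi,\tau)\ge1$. A power of this scalar bounds $\|\tau\|$ and $\|\pi_\lambda\|$, up to a constant. Call a family of functions $\omega\ge0$ *moderate* if, for some fixed $A$,
$$\int_{\mathbb R}\omega(x)(1+|x|)^{-A}dx\ll m^A .$$

- **(C1)** [FL1; FLM, §2]. Let $c_Q$ be an operator-valued $(G,M)$-family with $c_Q(0)=1$. Suppose that, for $Q,Q'$ adjacent along $\alpha$, the quotient $c_Qc_{Q'}^{-1}$ depends only on $\Lambda(\alpha^\vee)$. Suppose its derivative at $0$ (the *wall derivative*) has norm at most $\omega_\alpha$. Then $\|c_M\|\ll\sum_B\prod_{\alpha\in B}\omega_\alpha$, where $B$ runs over the bases of $(\mathfrak a_M^G)^*$ consisting of roots.
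- **(C2)** [FLM, §5; Mü2]. Factor a local rank-one operator as $r_\alpha U_\alpha$, with $U_\alpha$ normalized. The norm of $U_\alpha'(\pi_v,ix)$ on $E(\pi,\tau)$ is moderate. So is $|n_\alpha'(\sigma,ix)|$, where $n_\alpha$ is the global normalizing factor and $\sigma$ runs over the discrete spectrum.
- **(C3)** [Mü1; FLM, §5]. For large $A$, the sum $\sum_\tau m^{-A}\dim E(\pi,\tau)$ is bounded uniformly in $\pi$. It stays finite when summed, with multiplicity, over the discrete spectrum of given level.

**(D) Local theory for compact support** [A2, A3, A5; MW, V.1.2–1.3, VI.1]. We have $\beta(H_L)\phi_L(f)\in\mathcal I(L_V)$ for $\beta\in C_c^\infty(\mathfrak a_L)$. The form $I_M(\xi,f)$ is invariant, so it depends only on $f_G$. In fact it depends only on the restriction of $f_G$ to the fibre of $H_G$ over $H_G(\gamma)$, respectively $X_G$. For $\xi=(\pi,X)$, these facts pass from $K$-finite to smooth $f$ by Lemma 2(a) below. The form $J_M(\gamma,\cdot)$ is a distribution supported on finitely many conjugacy classes.

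For spherical $h$, the splitting and descent formulas [A7, (18.7), (18.8)] combine to give
$$J_R(\delta,f\times h)=\sum_{M\supset R}J_R^M(\delta_{S-V},h_M)\,J_M(\delta_V^M,f).\tag{4}$$

For $\mathsf M\subset L_V$, the descent formula [A2, I, Proposition 7.1; MW, VI.1.4] gives
$$\phi_L(f)_{\mathsf M}=\sum_{\mathsf M'\supset\mathsf M}d(L,\mathsf M')\,\phi_{\mathsf M}^{\mathsf M'}(f_{\mathsf P'}).\tag{5}$$
Here $\mathsf P'$ is a parabolic subgroup with Levi factor $\mathsf M'$. The constant $d(L,\mathsf M')$ vanishes unless
$$\mathfrak a_{\mathsf M}^*=(\mathfrak a_L^G)^*\oplus\mathfrak a_{\mathsf M'}^*,\tag{6}$$
where the first summand is embedded diagonally.

**(E) The trace Paley–Wiener theorem** ([BDK, A4]; for real groups, Renard's theorem as stated in [MW, IV.1.3–1.4]). Evaluation on elliptic tempered characters of Levi subgroups identifies $\mathcal I(G_V)$ topologically with $\bigoplus_{\{\mathsf M\}}\mathcal I_{\rm cusp}(\mathsf M)^{W(\mathsf M)}$. It identifies $\mathcal I_{\rm cusp}(\mathsf M)$ with the Paley–Wiener functions of those characters.

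The *level* of $\psi\in\mathcal I(\mathsf M)$ means a finite set of Bernstein components supporting it. By the theorem, the cuspidal $\psi$ of given level, supported over a given compact subset of $\mathfrak a_{\mathsf M}$, form a Fréchet space with seminorms
$$|\psi|_N=\sup_{\pi\text{ irreducible tempered}}(1+\|\pi\|)^N|\psi(\pi)|.$$

## 4. The noninvariant formula

Put $\rho(X)=\max_{P\in\mathcal P(M)}\rho_P(X)$. This is a seminorm on $\mathfrak a_M$. For spherical $h\ge0$, the constant term $h_M$ does not depend on $P$. The Iwasawa decomposition gives $\int h_Me^{-\rho_P(H_M)}=\|h\|$ for every $P$. Hence
$$\int_Mh_M\,e^{\rho(H_M)}\ll\|h\|.\tag{7}$$
The same holds for bi-$K_V$-invariant functions on $G_V$ and local Levi subgroups.

**Lemma 1.** *There are linear forms $a^M(\gamma,h)$, depending only on $M$, $\gamma$ and $h_M$, with $a^M(\gamma,h)\ll_\gamma\|h\|$, such that for compactly supported $f$ and $h$,*
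$$\sum_{\mathfrak o\text{ over }t}J_{\mathfrak o}(f\times h)=\sum_Mw_M\sum_{\gamma\in\Gamma_t(M)}a^M(\gamma,h)J_M(\gamma,f).\tag{8}$$
*If $h$ is supported on $H_G=Y$, only classes with $H_G(\gamma)=-Y$ occur.*

*Proof.* For $\mathfrak o$ over $t$ and $S$ large, define numbers $a^M_{\mathfrak o}(\gamma,h)$ by
$$\sum_{\gamma\in\Gamma_t(M)}a^M_{\mathfrak o}(\gamma,h)\,\gamma=\sum_{R\subset M}w_R^M\sum_{\delta\in(R(F)\cap\mathfrak o)_{R,S}}a^R(S,\delta)\,J_R^M(\delta_{S-V},h_M)\,\delta_V^M .$$
By (A) and (4), the analogue of (8) holds for the single class $\mathfrak o$. For $M\ne G$, these numbers are finite sums of the corresponding numbers for the group $M$ and the function $h_M$.

The set $\Gamma_t(G)$ is finite and linearly independent. Choose a dual basis $f_\gamma\in C_c^\infty(G_V)$. Then
$$a^G_{\mathfrak o}(\gamma,h)=J_{\mathfrak o}(f_\gamma\times h)-\sum_{M\ne G}w_M\sum_{\gamma'\in\Gamma_t(M)}a^M_{\mathfrak o}(\gamma',h)J_M(\gamma',f_\gamma).$$
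By induction on $\dim G$, this is independent of $S$. By the same induction, with (B) and (7), we have $\sum_{\mathfrak o}|a^G_{\mathfrak o}(\gamma,h)|\ll_\gamma\|h\|$. Put $a^M=\sum_{\mathfrak o}a^M_{\mathfrak o}$. The last assertion is the product formula. ∎

The spectral side needs only the argument of [FLM, §5], with the local and global factors kept apart.

**Lemma 2.** (a) *Uniformly in the irreducible unitary representation $\pi$,*
$$\int(1+\|\pi_\lambda\|)^N|J_M(\pi_\lambda,f)|\,d\lambda\ll_N\|f\|_k .$$
*The same holds for any pair $\mathsf M\subset\mathsf M'$ in place of $M_V\subset G_V$, with $\lambda\in i\mathfrak a_{\mathsf M}^*$ taken modulo periods.*

(b) *We have*
$$\int_{\Pi(M)}\int_{i\mathfrak a_M^*}|a^M(\pi)J_M(\pi_\eta,f)|\,d\eta\,d\pi\ll\|f\|_k .$$

*Proof.* We first check that $|\frac d{dx}\arg r_\alpha(\pi_v,ix)|$ is moderate, using the formulas of [A3, §§2–4]. For finite $v$, the factor $r_\alpha(\pi_v,z)$ is rational in a fixed power of $q_v^{-z}$, of degree bounded in terms of the level. So its argument has bounded variation on unit intervals.

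For archimedean $v$, it is a constant times boundedly many factors $\Gamma(az+w)/\Gamma(az+w+\frac12)$. Here $a$ lies in a fixed finite set of reals and $|w|\ll1+\|\pi\|$. The functional equation of $\Gamma$ moves $w$ into $\operatorname{Re}w\ge1$, where the logarithmic derivative is bounded. This costs $O(1+\|\pi\|)$ linear factors, and the argument of each has bounded total variation.

On the unitary axis, $\mu_\alpha=|r_\alpha|^{-2}$. So in $\mathcal M_Q$ the factor $\mu$ cancels the first derivative of $|r_\alpha|$. The wall derivative is therefore bounded by $\sum_v(\|U'_\alpha\|+|(\arg r_\alpha)'|)$. The wall derivative of $r_Q$ has absolute value $|(\arg r_\alpha(c))'|$, where $r_\alpha(c)=n_\alpha/\prod_{v\in V}r_\alpha(\pi_v)$.

A wall crossing for an induced representation is a product of wall crossings for the inducing one. Each $\dot\pi\in\Pi_{\rm disc}(R)$ is a constituent of a representation induced from the discrete spectrum. So (C1) and (C2) give, on $E(\dot\pi,\tau)$ and for almost all $\lambda=\nu+\eta$,
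$$|r_R^M(c)|\,\|\mathcal M_M(\pi_\eta)\|\ll\sum_B\prod_{\alpha\in B}\omega_\alpha(-i\lambda(\alpha^\vee)).$$
Here the $\omega_\alpha$ are moderate, and $B$ runs over the bases of $(\mathfrak a_R^G)^*$ consisting of roots.

On the same space, $f$ acts with norm at most $\|f*\Delta^k\|(m+\|\lambda\|^2)^{-k}$. Take the trace, and integrate using the $\lambda(\alpha^\vee)$, $\alpha\in B$, as part of a coordinate system. The result is $\ll\|f\|_{2k}\,m^{-A}\dim E(\dot\pi,\tau)$, where $A\to\infty$ with $k$.

Up to a constant, $|a^R_{\rm disc}(\dot\pi)|$ is at most the multiplicity of $\dot\pi$ in the induced discrete spectra. Hence (C3) gives (b). Part (a) is the same computation without the factor $r_R^M$ and the sum over $\dot\pi$. ∎

In (A), $h$ acts on the $K^V$-fixed vectors by the scalar $\sum_Xe^{-\eta(X)}\operatorname{tr}c(h_M^{-X})$. Integrating over $\eta$ gives
$$J(f\times h)=\sum_Mw_M\int_{\Pi(M)}\sum_Xa^M(\pi,X,h)J_M(\pi,X,f)\,d\pi.\tag{9}$$
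Since $c$ is unitary, $\sum_X|\operatorname{tr}c(h_M^{-X})|\le\|h_M\|\ll\|h\|$. By Lemma 2(b), the expansion (9) converges absolutely, with bound $\ll\|f\|_k\|h\|$. By density and (B), it holds without $K$-finiteness.

## 5. Proof of the theorem

The following local statement is proved in §6.

**Proposition 3.** *Let $f\in C_c^\infty(G_V)$ and $k\ge0$.*

(i) *For every $L$ and $Y\in\mathfrak a_L$, there is $g\in C_c^\infty(L_V)$ with $g_L=\phi_L(f)$ near the fibre $H_L=Y$, and $\|g\|_k\ll e^{\rho(Y)}\|f\|_{k'}$.*

(ii) *If $D$ is a distribution supported on finitely many conjugacy classes, there is $g\in C_c^\infty(G_V)$ with $g_G=f_G$ and $\|g\|_k+|D(g)|\ll_D\|f\|_{k'}$.*

*In both cases the level of $g$ depends only on that of $f$.*

We prove the theorem by induction on $\dim G$.

**Compact support.** Let $f$ and $h$ have compact support. For $L\ne G$, the sum $h_L=\sum_Yh_L^Y$ is finite. The terms in the expansions of $I^L(\cdot,h_L^Y)$ see only orbital integrals on the fibre $H_L=-Y$. Choose $g_{L,Y}$ by Proposition 3(i) at $-Y$. Then (2) reads
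$$I(f,h)=J(f\times h)-\sum_{L\ne G}w_L\sum_YI^L(g_{L,Y},h_L^Y).$$

Insert (8), (9) and the expansions for each $L$. The coefficients depend only on $M$ and $h_M$, and $w_Lw_M^L=w_M$. So the factor multiplying $w_Ma^M(\xi,h)$ is the right side of (1). This proves (3). Since the subtraction is term by term, it also gives
$$\begin{aligned}\Sigma(f,h)&\ll\|f\|_k\|h\|+\sum_{L\ne G}\sum_Y\|g_{L,Y}\|_k\|h_L^Y\|\\&\ll\|f\|_{k'}\Big(\|h\|+\sum_{L\ne G}\sum_Ye^{\rho(Y)}\|h_L^Y\|\Big)\ll\|f\|_{k'}\|h\|.\end{aligned}\tag{10}$$
The last step is (7), applied to $|h|$. The same estimate bounds each term of (2).

**Continuity of the local terms.** By induction and Proposition 3(i), each term with $L\ne G$ in (1) is $\ll_\xi\|f\|_k$. For $\xi=(\pi,X)$, so is $J_M(\xi,f)$, by Lemma 2(a).

For $\xi=\gamma$, take $g$ from Proposition 3(ii) with $D=J_M(\gamma,\cdot)$. Then $I_M(\gamma,f)=I_M(\gamma,g)$, and every term on the right of (1) for $g$ is $\ll_\gamma\|f\|_{k'}$. Thus every $I_M(\xi,\cdot)$ extends continuously to $\mathcal C^\circ$.

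**The limit.** Approximate $(f,h)\in\mathcal C^\circ\times\mathcal B$ by compactly supported pairs of fixed level. By (10) and bilinearity, the geometric brackets form a Cauchy sequence in $\ell^1$, and the spectral integrands form one in $L^1$. The coefficients and the local distributions are continuous, so the pointwise limits are the terms of (3) for $(f,h)$. Hence (3) and (10) hold for $(f,h)$. ∎

## 6. Proof of Proposition 3

For each $\mathsf M$, choose a partition of unity $\chi_X=\chi(\cdot-X)$ on $\mathfrak a_{\mathsf M}$, with $\chi\in C_c^\infty$ and $X$ in a lattice. Functions on $\mathfrak a_{\mathsf M}$ act on $\mathcal I(\mathsf M)$ through $H_{\mathsf M}$. For $\phi\in\mathcal I(G_V)$, put
$$[\phi]_N=\sum_{\mathsf M}\sum_Xe^{\rho(X)}|\chi_X\phi_{\mathsf M}|_N .$$
On $\mathcal I(L_V)$, use the same definition with the seminorm $\rho^L$ of $L$. Fix $\beta\in C_c^\infty(\mathfrak a_L)$ equal to $1$ near $0$, and put $\beta_Y=\beta(H_L-Y)$.

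Proposition 3 follows by applying Lemma 6 to the two functions estimated in Lemma 5. Lemma 4 supplies the exponent.

**Lemma 4.** *If (6) holds, then $\rho^L(X)\le\rho(X_{\mathsf M'})+\rho(X_L)$ for all $X\in\mathfrak a_{\mathsf M}$.*

*Proof.* Write $\rho^L(X)=\Lambda(X)$, where $\Lambda=\rho_{\mathsf R}$ for a parabolic subgroup $\mathsf R$ of $L_V$ with Levi factor $\mathsf M$. By (6), there is $\eta\in(\mathfrak a_L^G)^*$ with $\Lambda+\eta\in\mathfrak a_{\mathsf M'}^*$. Let $C$ be the convex hull of the $\rho_P$, $P\in\mathcal P(L)$. It is a symmetric neighbourhood of $0$ in $(\mathfrak a_L^G)^*$. We claim that $\eta\in C$.

If not, $\eta/\theta$ lies on the boundary of $C$ for some $\theta>1$. It is then a convex combination of the $\rho_P$ with $P\subset Q$, for some proper parabolic subgroup $Q$. Also $\Lambda/\theta$ is a convex combination of $\rho_{\mathsf R}$ and $\rho_{\bar{\mathsf R}}$. So $(\Lambda+\eta)/\theta$ is a convex combination of the $\rho_{\mathsf P}$ with $\mathsf P\in\mathcal P(\mathsf M)$ and $\mathsf P\subset Q_V$.

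It follows that $\Lambda+\eta$ is positive on every coroot in the unipotent radical of $Q_V$. It vanishes on the coroots of $\mathsf M'$, so $\mathsf M'$ lies in the Levi factor of $Q_V$. Then $\rho_Q\ne0$ lies in both summands of (6), a contradiction.

Thus $\eta\in C$, and $\Lambda+\eta$ is a convex combination of the $\rho_{\mathsf P}$. Hence
$$\Lambda(X)=(\Lambda+\eta)(X_{\mathsf M'})-\eta(X_L)\le\rho(X_{\mathsf M'})+\rho(X_L).\qquad∎$$

The next lemma makes quantitative Arthur's use of descent in [A3, §12]. The majorant in its proof is adapted from [FL2, §2].

**Lemma 5.** *We have $[f_G]_N\ll_N\|f\|_k$ and $[\beta_Y\phi_L(f)]_N\ll_Ne^{\rho(Y)}\|f\|_k$.*

*Proof.* Averaging $f$ under $K_V$-conjugation does not change its constant terms, so assume that $f$ is $K_V$-central. Let $\tilde f(x)$ be the supremum of $|f*D|$ on $xK_V$, for $D$ in an $\operatorname{Ad}K_\infty$-invariant unit ball of operators of order at most $j$. Then $\tilde f$ is bi-$K_V$-invariant. Sobolev's inequality on $K_V$ gives $\|\tilde f\|\ll\|f\|_k$. The derivatives of $f_{\mathsf P'}$ of order at most $j$ are $\ll\tilde f_{\mathsf M'}$.

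Consider one term of (5). Multiplication by $\chi_X\beta_Y$ is convolution in $\lambda$ with a function that decreases rapidly, uniformly in $X$ and $Y$. Also $\phi_{\mathsf M}^{\mathsf M'}$ commutes with multiplication by functions of $H_{\mathsf M'}$. So we may first cut $f_{\mathsf P'}$ off smoothly to the region $H_{\mathsf M'}=X_{\mathsf M'}+O(1)$. For $j$ large, Lemma 2(a) then gives
$$|\chi_X\beta_Y\phi_{\mathsf M}^{\mathsf M'}(f_{\mathsf P'})|_N\ll\int_{H_{\mathsf M'}=X_{\mathsf M'}+O(1)}\tilde f_{\mathsf M'} .$$

The left side vanishes unless $X_L=Y+O(1)$. By (6), the map $X\mapsto(X_L,X_{\mathsf M'})$ is injective, so the remaining regions have bounded overlap. Multiply by $e^{\rho^L(X)}$ and sum over $X$. By Lemma 4 and (7), the total is
$$\ll e^{\rho(Y)}\int\tilde f_{\mathsf M'}\,e^{\rho(H_{\mathsf M'})}\ll e^{\rho(Y)}\|\tilde f\|.$$
The first assertion is the case $L=G$, $\mathsf M'=\mathsf M$, without the factor $\beta_Y$. ∎

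The converse uses the usual cuspidal filtration and Harish-Chandra's submersion principle.

**Lemma 6.** *Given $k$, every $\phi\in\mathcal I(G_V)$ equals $g_G$ for some $g\in C_c^\infty(G_V)$ with $\|g\|_k\ll[\phi]_N$. The level of $g$ depends only on that of $\phi$. Given $D$ as in Proposition 3(ii), we can also arrange that $D(g)\ll_D[\phi]_N$.*

*Proof.* The *rank* of a strongly regular element will mean $\dim\mathfrak a_T$, where $T$ is its centralizer. Let $\psi\in\mathcal I_{\rm cusp}(\mathsf M)$ and $d=\dim\mathfrak a_{\mathsf M}$. Say that $g$ *lifts* $\psi$ if, for every $\gamma$ of rank at least $d$,
$$g_G(\gamma)=\sum_{\gamma'}\psi(\gamma'),$$
where $\gamma'$ runs over the $\mathsf M$-classes in the class of $\gamma$. Lifts exist by (E). We first show that if $\psi$ is supported over $\operatorname{supp}\chi_X$, it has a lift of bounded level with
$$\|g\|_k\ll e^{\rho(X)}|\psi|_N.\tag{11}$$

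*Step 1: bounded $X$.* Here $\psi$ ranges over a Fréchet space, by (E). The pairs $(g,\psi)$ in which $g$ lifts $\psi$, and has a given level and a given compact support, also form a Fréchet space. The projections of countably many of these spaces cover the first one. By Baire's theorem and the open mapping theorem, one projection is surjective and open. This gives (11), with support and level independent of $\psi$ and $k$.

*Step 2: choice of a Levi subgroup.* Choose $\mathsf P\in\mathcal P(\mathsf M)$ for which $X$ is dominant. Let $0=c_0<c_1<\cdots$ be constants, to be chosen successively. For some $j\le|\Delta_{\mathsf P}|$, no simple root has $\alpha(X)\in(c_j,c_{j+1}]$. The simple roots with $\alpha(X)\le c_j$ define a parabolic subgroup $\mathsf P'\supset\mathsf P$, with Levi factor $\mathsf M'$ and nilradical $\mathfrak n$.

There is an element $a$ in the split centre of $\mathsf M'$ such that $X-H_{\mathsf M}(a)$ is bounded in terms of $c_j$. Translation by $a$ preserves $|\psi|_N$ and the level. So Step 1, applied to $\mathsf M'$, gives a lift $u$ of $\psi$ to $\mathsf M'$ with $\|u\|_k\ll|\psi|_N$. It is supported in $aC_j$, where the compact set $C_j$ depends only on $c_j$ and the level.

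Choose $c_{j+1}$ so large that $\operatorname{Ad}(m)^{-1}|_{\mathfrak n}$ and $\operatorname{Ad}(m)|_{\bar{\mathfrak n}}$ have norm at most $\frac12$ for all $m\in aC_j$.

*Step 3: from $\mathsf M'$ to $G_V$.* Fix $\vartheta\in C_c^\infty(G_V/Z_V)$ of integral $1$. Let $g\,dx$ be the push-forward, under $(y,m)\mapsto ymy^{-1}$, of
$$\vartheta(y)\,u(m)\,\big|\det(1-\operatorname{Ad}m)_{\mathfrak n+\bar{\mathfrak n}}\big|^{1/2}\,dy\,dm.\tag{12}$$
By Weyl's integration formula, $g_G(\gamma)$ is the sum of $u_{\mathsf M'}$ over the $\mathsf M'$-classes in the class of $\gamma$. So $g$ lifts $\psi$.

A left-invariant vector field $W$ on $G_V$ is the image of the vector field with left-invariant components
$$\Big((\operatorname{Ad}(m)^{-1}-1)^{-1}\operatorname{pr}_{\mathfrak n+\bar{\mathfrak n}}\operatorname{Ad}(y)^{-1}W,\ \ \operatorname{pr}_{\mathfrak m'}\operatorname{Ad}(y)^{-1}W\Big).$$
Write $m=am'$. By Step 2, these components are analytic functions of $y$, $m'$ and the parameter $(\operatorname{Ad}(a)^{-1}|_{\mathfrak n},\operatorname{Ad}(a)|_{\bar{\mathfrak n}})$ on a fixed compact set. The determinant factor in (12) is $\delta_{\mathsf P'}(a)^{1/2}\asymp e^{\rho(X)}$ times a smooth function of the same variables. At the archimedean places, repeated integration by parts now gives (11).

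At a finite place, compactness gives a lattice of vectors $W$, independent of $a$, for which the time-one flow of this field is defined by a convergent power series. After shrinking the lattice, the flow preserves each small ball on which the density (12) is constant, and its Jacobian has absolute value $1$. So it preserves (12). It covers right translation by $\exp W$. Hence $g$ has bounded level.

*Step 4: induction on the rank.* Suppose that $\phi$ vanishes in rank greater than $d$. Then $\phi_{\mathsf M}$ is cuspidal whenever $\dim\mathfrak a_{\mathsf M}=d$. Let $g'$ be the finite sum of the lifts of $|W(\mathsf M)|^{-1}\chi_X\phi_{\mathsf M}$, over all $X$ and all conjugacy classes of such $\mathsf M$. By (11), $\|g'\|_k\ll[\phi]_N$.

The difference $\phi-g'_G$ vanishes in rank at least $d$. By Lemma 5, any prescribed seminorm $[\phi-g'_G]_{N'}$ is $\ll[\phi]_N$, provided $k$ and $N$ were taken large enough. Induction on $d$ gives $g$.

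Finally, on $aC_j$ we have $|\det\operatorname{Ad}(m)|_{\mathfrak n}|\asymp e^{2\rho(X)}$ and $H_{G_V}(m)=X_{G_V}+O(1)$. So only boundedly many $X$ give a lift whose support meets that of $D$. Those lifts are supported in a fixed compact set, where $D\ll\|\cdot\|_k$ for large $k$ by Sobolev's inequality. Hence $D(g)\ll_D[\phi]_N$. ∎
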